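\documentclass[pra,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tn}[1]{\|#1\|_{\T}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Sharp thresholds for transport through algebraically localized states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power-law hopping gives localized states algebraic tails, and such states need not be insulating. Saha, Maiti and Purkayastha proposed that a chain insulates exactly when a particle at the Fermi level has a well-defined mean position. They also reported that the localized states of the Aubry-Andr\'e-Harper chain with hopping $r^{-\alpha}$ conduct for $1<\alpha\le2$. We determine both thresholds rigorously, and both differ from the proposed values. A bound $|x|^{-p}$ on the probability densities guarantees insulation for $p>3$, whereas for every $2<p\le3$ it is compatible with diffusion and super-diffusion. In the Aubry-Andr\'e-Harper chain the threshold is $\alpha=3/2$. Above it, the many-particle localization length is finite and the frequency-averaged Kubo conductivity vanishes as $\omega^{2\alpha-3}$, up to logarithms. For $1<\alpha\le3/2$, the squared localization length diverges with the length scale $N$ as $N^{3-2\alpha+o(1)}$. These laws hold at any potential strength if the state at the Fermi level meets a weak decay condition and a generic arithmetic condition. For a strong potential we prove that it does so at most fillings, for every $\alpha>1$.
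\end{abstract}

\maketitle

\subsection{Introduction}

The single-particle states of a disordered chain with short-ranged hopping decay exponentially \cite{Anderson}. The same is true of the quasiperiodic Aubry-Andr\'e-Harper (AAH) chain in a strong potential \cite{AA}. Fermions that fill uniformly well-localized states carry no DC current at zero temperature \cite{BES,AG}.

When the hopping decays as $r^{-\alpha}$, localized states acquire algebraic tails \cite{Deng18}. For the AAH chain this was studied perturbatively in Ref.~\cite{Monthus}. Numerical work shows that, for $\alpha>1$, such states can coexist with delocalized ones across a mobility edge \cite{Deng19,Roy}.

Saha, Maiti and Purkayastha \cite{SMP} asked whether algebraically localized states conduct, and reached two conclusions. From an exchange of limits in the Kubo formula, they argued that a chain insulates if and only if the state at the Fermi energy has a well-defined mean position. For tails $|\psi(x)|^2\sim|x|^{-p}$ this gives the threshold $p=2$. In the AAH chain they then observed secondary peaks of height $|x|^{-2(\alpha-1)}$ at Fibonacci distances. From these, and from numerics averaged over fillings, they inferred super-diffusion for $1<\alpha<2$ and a threshold at $\alpha=2$.

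Other studies of the conductivity of such chains use resonance counting or numerics. They concern the Maryland model \cite{Prange}, the nearest-neighbour AAH chain \cite{Liquito}, and a self-dual long-range model, for which a Mott-type argument gives $\omega^{2-3/\alpha}$ \cite{Gopal}. Rigorous work has addressed localization. For cosine potentials it requires a sufficiently large hopping exponent \cite{ShiWen,Cai}. For monotone potentials, Cao, Shi and Wang recently reached every hopping exponent above the Diophantine exponent \cite{Cao}. We know of no earlier determination of the low-frequency conductivity of the power-law AAH chain, or of its threshold for insulation, with a proof.

Here we obtain both. We first show that the general threshold on the tails is $p=3$, and that the mean-position criterion fails in both directions. We then prove that the threshold in the AAH chain is $\alpha=3/2$, and find the transport exponent on each side of it. In particular, the states considered here are insulating for $3/2<\alpha\le2$. The proof combines a Newton iteration in the spirit of Dinaburg and Sinai \cite{DS} with an exact formula for the Green's function near the Fermi level. As in Ref.~\cite{Cao}, we use geometrically growing scales and the separation between resonant sites to reach all $\alpha>1$. The longer proofs are in the Appendices.

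\subsection{Algebraic tails and transport}\label{general}

We work on the infinite chain at zero temperature. The single-particle Hamiltonian $H=H_\theta$ is bounded and real, and depends on a phase $\theta\in\mathbb R/\Z$. It is covariant: $H_\theta(x+1,x'+1)=H_{\theta+b}(x,x')$ with $b$ irrational. Write $\E$ for the phase average. The trace per site and the associated norm are
\begin{align}
\T(A)=\E\,A(0,0),\qquad \tn{A}^2=\T(A^\dagger A)=\E\sum_r|A(r,0)|^2 .
\end{align}
Let $X$ be the position operator and $U_q=e^{iqX}$. For products of covariant operators and $U_q$ one has $\tn{A^\dagger}=\tn{A}$ and $\tn{A_1AA_2}\le\|A_1\|\tn{A}\|A_2\|$, with operator norms taken uniformly in $\theta$. The spectral projection of $H$ on $I$ is $P_I$. The Fermi projection is $P=P_{(-\infty,E_F]}$, and the filling is $\nu=\T(P)$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

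The current at wave number $q$ is $J_q=[U_q,H]/q$. Define measures on pairs of energies $(E,E')$ by
\begin{align}
S_q(I\times I')=\tn{P_{I'}U_qP_I}^2,\qquad m_q(I\times I')=\tn{P_{I'}J_qP_I}^2 ,
\end{align}
so that $dm_q=q^{-2}(E'-E)^2dS_q$. The Kubo conductivity of a quasiperiodic chain need not be a smooth function of frequency. Following Ref.~\cite{KLM}, we average it over $(0,\omega]$:
\begin{align}\label{sigma}
\bar\sigma(\omega)=\lim_{q\to0}\frac{\pi}{\omega}\int_{E\le E_F<E'\le E+\omega}\frac{dm_q}{E'-E}.
\end{align}
Our upper bounds hold for the upper limit in $q$, and our lower bounds for the lower limit. The chain is insulating if $\bar\sigma(\omega)\to0$ as $\omega\to0$. In the classification of Ref.~\cite{SMP}, $\bar\sigma\asymp\omega^{-s}$ is super-diffusive for $0<s<1$, diffusive for $s=0$, and sub-diffusive for $-1<s<0$.

The second diagnostic is the many-particle localization length \cite{RS,SWM}, which we resolve at a length scale $N$:
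\begin{align}\label{xi}
\xi^2(N)=\frac12\sum_r\min(|r|,N)^2\,\E|P(r,0)|^2 .
\end{align}
Here $N$ takes the place of the length of the open chain in Ref.~\cite{SMP}. The limit $N\to\infty$ is the usual bulk quantity.

Consider a chain whose spectrum near $E_F$ is pure point, with a covariant orthonormal eigenbasis obeying
\begin{align}\label{tails}
|\psi_j(x)|^2\le C(1+|x-x_j|)^{-p}.
\end{align}
For $p>2$ each of these states has a well-defined mean position.

\result{1}{(a) If $p>3$, the chain is insulating.
(b) Let $2<p\le3$. For every $s<1$ there is a chain obeying Eq.~\eqref{tails} with $\bar\sigma(\omega)\asymp\omega^{-s}$. There is also one with $|\psi_j(x)|^2\asymp(1+|x-x_j|)^{-p}$ for all $j$ and $\bar\sigma(\omega)=\infty$ for all $\omega>0$.
(c) There is a gapless chain with $\bar\sigma\equiv0$ in which $\sum_x|x||\psi_j(x)|^2=\infty$ for every $j$.
All these examples have absolutely summable hopping.}

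Part (a) is the familiar second-moment argument \cite{BES,AG}. With $I=(E_F,E_F+\omega]$, the expression in Eq.~\eqref{sigma} is at most
\begin{align}
\frac{\pi}{q^2}\tn{PU_q^\dagger P_I}^2=\frac{\pi}{q^2}\,\E\sum_{E_j\in I}|\psi_j(0)|^2\,\|PU_q^\dagger\psi_j\|^2 .
\end{align}
Since $P\psi_j=0$, we have $\|PU_q^\dagger\psi_j\|=\|P(U_q^\dagger-e^{-iqx_j})\psi_j\|\le |q|\,\|(X-x_j)\psi_j\|\le C|q|$. Hence $\bar\sigma(\omega)\le C\T(P_I)\to0$.

Parts (b) and (c) are proved in Appendix~\ref{examples}. They show that $p>3$ is the best possible condition of this kind, and that a well-defined mean position is neither sufficient nor necessary for insulation. For slower tails the answer depends on the model.

\subsection{The quasiperiodic chain}\label{AAH}

\subsubsection{The model}

We measure energies in units of the potential strength $W$ and put $\epsilon=1/W$. The model of Ref.~\cite{SMP} is then
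\begin{align}\label{model}
(H_\theta\psi)(x)=\cos2\pi(\theta+xb)\,\psi(x)+\sum_{x'}t(x-x')\psi(x'),\qquad t(r)=-\frac{\epsilon}{|r|^{\alpha}},\quad t(0)=0,
\end{align}
with $\alpha>1$. Let $d(u)$ be the distance from $u$ to the nearest integer. For $\beta\ge0$ put $\Lambda(R)=(R+1)\log^\beta(R+3)$. We consider frequencies $b$ and phases $\rho$ such that, for some $\gamma>0$,
\begin{align}\label{dio}
d(xb)\ge\frac{\gamma}{\Lambda(|x|)}\quad(x\ne0),\qquad d(2\rho+xb)\ge\frac{\gamma}{\Lambda(|x|)}\quad(x\in\Z).
\end{align}
With $\beta=2$ this holds for almost every $b$ and almost every $\rho$, because $\sum_x1/\Lambda(|x|)$ converges. For the golden mean it holds with $\beta=0$ whenever $2\rho$ is rational and not an integer.

We call $E_F$ a \emph{localized Fermi level} if, for some $\rho$ obeying Eq.~\eqref{dio}, there are $\psi\neq0$ and $\delta>0$ with
\begin{align}\label{loc}
H_\rho\psi=E_F\psi,\qquad \sum_x|x|^\delta|\psi(x)|<\infty .
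\end{align}
This is a condition on one state. Nothing is assumed about nearby energies. The profile reported in Ref.~\cite{SMP} at $W=3$ has amplitude $|x|^{-\alpha}$, with peaks $|x|^{1-\alpha}$ at Fibonacci distances. Such a profile has the decay required in Eq.~\eqref{loc} for every $\alpha>1$.

\subsubsection{Analytical results}

Our main result is the following.

\result{2}{Let $\alpha>1$ and $W>0$, and let $E_F$ be a localized Fermi level.
(a) If $\alpha>3/2$, then $\xi^2(N)$ is bounded and, for small $\omega$,
\begin{align}\label{main}
c\,\omega^{2\alpha-3}|\log\omega|^{-2\beta(\alpha-1)}\le\bar\sigma(\omega)\le C\,\omega^{2\alpha-3}|\log\omega|^{2\beta(\alpha-1)} .
\end{align}
(b) If $1<\alpha\le3/2$, then $\xi^2(N)$ diverges, $\xi^2(N)=N^{3-2\alpha+o(1)}$, and $\bar\sigma(\omega)=\infty$ for every $\omega>0$.}

For a strong potential the hypothesis can be verified.

\result{3}{Given $\alpha>1$, $\beta$ and $\gamma$, there is $W_0$ with the following property. If $W\ge W_0$ and Eq.~\eqref{dio} holds with $0<\rho<1/2$, then the filling $\nu=1-2\rho$ has a localized Fermi level.}

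For $\beta=2$ and a given admissible $b$, the excluded fillings have measure $O(\gamma)$. For the golden mean at half filling, or at any other fixed rational filling, we may take $\beta=0$. In that case
\begin{align}
\bar\sigma(\omega)\asymp\omega^{2\alpha-3}\qquad(\alpha>3/2,\ W\text{ large}),
\end{align}
with no further assumption. The divergence at $\alpha\le3/2$ needs no localization at all.

\result{4}{Let $1<\alpha\le3/2$, $W>0$, $b$ irrational and $0<\nu<1$. Then $\xi^2(N)\ge c\sum_{r=1}^Nr^{2-2\alpha}$ for large $N$. If $\nu\notin\Z+b\Z$, then also $\bar\sigma(\omega)=\infty$ for every $\omega>0$.}

Result 4 is proved in Appendix~\ref{dual}, Result 3 in Appendix~\ref{newton}, and Result 2 in Appendices~\ref{newton}--\ref{cond}.

The origin of the exponent in Eq.~\eqref{main} is simple. States within $\omega$ of the Fermi level have density of order $\omega$. By Eq.~\eqref{dio} they are at least a distance $L\sim1/\omega$ apart. The current matrix element between two neighbours among them is of order $L\cdot L^{-\alpha}$. Equation~\eqref{sigma} then gives $\omega^{-2}\cdot\omega\cdot L^{2-2\alpha}\sim\omega^{2\alpha-3}$. More distant partners multiply this by $\sum_jj^{2-2\alpha}$, which converges exactly when $\alpha>3/2$. Mott pairs would require the shorter distance $\omega^{-1/\alpha}$, so they do not occur. Appendix~\ref{cond} turns this count into a proof.

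The proof also gives two bounds valid for every $\alpha>1$:
\begin{align}
&\sum_{|x|>R}|\psi(x)|\le R^{1-\alpha+o(1)},\label{psitail}\\
&\sum_r|r|^{2a}\,\E|P(r,0)|^2<\infty\qquad(0<a\le1,\ a<\alpha-\tfrac12).\label{moment}
\end{align}
By Eq.~\eqref{psitail}, the mean position is finite for $\alpha>3/2$. This is consistent with the peaks found in Ref.~\cite{SMP}. They lie only at the Fibonacci numbers $F_n$, so they contribute $\sum_nF_n^{3-2\alpha}$ to the mean. The value $\alpha=2$ arises if their envelope is summed over all sites.

Equation~\eqref{moment} with $a=1/2$ bounds the averaged variance of the particle number in an interval, uniformly in its length. Thus even for $\alpha\le3/2$ these ground states lack the growing charge fluctuations of a metal.

\subsection{Summary and outlook}

In Sec.~\ref{general} we showed that algebraic tails force insulation for $p>3$, and that this exponent cannot be lowered. In Sec.~\ref{AAH} we showed that a localized Fermi level of the power-law AAH chain is insulating if and only if $\alpha>3/2$. The transport exponent is then $s=3-2\alpha$, so the range $3/2<\alpha<2$ is sub-diffusive. For $\alpha\le3/2$ the conductivity has infinite weight at arbitrarily low frequencies, and no finite exponent $s$ describes it.

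These statements concern the phase-averaged infinite chain at a fixed filling. At moderate $W$, including $W=3$, Eq.~\eqref{loc} remains a hypothesis. The data of Ref.~\cite{SMP} were averaged over fillings, and we suggest, without proof, that this explains their exponent. In first-order perturbation theory a Fibonacci distance $r$ contributes about $r^{3-2\alpha}/v^2$ to $\xi^2$, where $v$ is the slope of the cosine at the Fermi level. This slope vanishes linearly with the filling at the band edge, and the expansion holds down to $v\sim r^{1-\alpha}$. Integrating over $v$ gives $r^{2-\alpha}$. A vanishing fraction of fillings can therefore produce a threshold at $\alpha=2$ in the average. A rigorous treatment of transport at these fillings, and at positive temperature, would be a natural next step.

\section*{Appendix}
\appendix

\section{Chains with prescribed eigenfunctions}\label{examples}

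We prove Result 1(b) and (c). Let $b$ be the golden mean, $D=\mathrm{diag}\,\cos2\pi(\theta+xb)$ and $E_F=0$. Take $H=e^ADe^{-A}$, with $A$ real, antisymmetric and covariant. The eigenfunctions are the columns of $e^A$. The density of states is that of $D$, which is positive at $E_F$.

In each example $|A(x,x')|\le\eta\,a(x-x')$, where $\eta$ is small, $a$ is summable and $a(r)\le|r|^{-p/2}$. The hopping of $H$ is therefore summable. Among $n$ steps that cover a distance $r$, one has length at least $r/n$. So the entries of $A^n$ at distance $r$ are at most $n^{1+p/2}\eta^n\|a\|_1^{n-1}r^{-p/2}$, and
\begin{align}\label{expA}
e^A(x,x')=A(x,x')+O(\eta^2|x-x'|^{-p/2})\qquad(x\ne x').
\end{align}
For disjoint $I,I'$ we have $S_q(I\times I')=\tn{1_{I'}(D)K_q1_I(D)}^2$, where
\begin{align}\label{Kq}
K_q=e^{-A}U_qe^A-U_q=\int_0^1e^{-uA}[U_q,A]e^{uA}\,du .
\end{align}

\emph{Any exponent $s<1$.} For $j\ge0$ let $\mathcal S_j^\pm$ be the set of sites with $2^{-j-1}<\pm D(x,x)\le2^{-j}$. Put
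\[
A_j(x,x')=\eta_j\,\mathrm{sgn}(x-x')|x-x'|^{-p/2}
\]
if one site is in $\mathcal S_j^+$, the other is in $\mathcal S_j^-$, and $|x-x'|\le L_j$. All other entries vanish. For $p\le3$ the sum $\sum r^{2-p}$ diverges over any set of positive density. We can therefore choose $L_j$ and $0<\eta_j\le\eta$ so that $\tn{[X,A_j]}^2=2^{js}$.

The operator $A=\sum_jA_j$ is block diagonal in $j$. By Eq.~\eqref{Kq}, block $j$ of $K_q$ has norm at most $\tn{[U_q,A_j]}$, and it differs from $[U_q,A_j]$ by at most $2\|A\|\tn{[U_q,A_j]}$. Half of $\tn{[U_q,A_j]}^2$ comes from transitions from $\mathcal S_j^-$ to $\mathcal S_j^+$. Hence these transitions have weight at most $2^{js}$ in $q^{-2}S_q$, and at least $c2^{js}$ as $q\to0$. Their frequencies lie in $(2^{-j},2^{1-j}]$. Thus
\[
\bar\sigma(\omega)\asymp\omega^{-1}\sum_{2^{-j}\le\omega}2^{-j(1-s)}\asymp\omega^{-s}.
\]

\emph{Exact power-law tails.} Take $A(x,x')=\eta\,\mathrm{sgn}(x-x')|x-x'|^{-p/2}$ for all $x\ne x'$. Equation~\eqref{expA} gives the two-sided tails. With $A_q=U_qAU_q^\dagger$ we have $K_q=(e^{A_q-A}-1)U_q$. The Fourier symbol of $A_q-A$ is imaginary. So each entry of $e^{A_q-A}-1-(A_q-A)$ is at most $\tn{A_q-A}^2/2$, which is $o(q)$ for $p>2$. Therefore $|K_q(r,0)/q|\to\eta|r|^{1-p/2}$ for $r\ne0$.

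There is an arc of values of $rb$ for which $D(0,0)<0<D(r,r)$, with a difference between $c\omega$ and $\omega$, on a set of phases of measure at least $c\omega$. Here we take $\omega$ small, which suffices. By Fatou's lemma, $\bar\sigma(\omega)$ is at least a positive multiple of $\sum|r|^{2-p}$ over those $r$. This sum diverges.

\emph{An insulator without mean positions.} Put $A(x,x')=\eta\,\mathrm{sgn}(x-x')|x-x'|^{-1/2}$ if $|x-x'|$ is a Fibonacci number and $D$ has the same sign at both sites. All other entries vanish. Then $P$ is diagonal, so $\bar\sigma\equiv0$. Since $d(F_nb)\to0$, the sites $x$ and $x+F_n$ have the same sign for all large $n$. Equation~\eqref{expA} with $p=1$ gives $F_n|e^A(x+F_n,x)|^2\ge c$ for these $n$. The first moment of every eigenfunction diverges.

\section{The dual chain and the divergence for $\alpha\le3/2$}\label{dual}

Write $\hat f(k)=\sum_xf(x)e^{2\pi ikx}$ and $V=\hat t$. The function $V$ is even and continuous, and smooth away from $k=0$. Let $Z=\mathrm{diag}\,e^{2\pi i(\theta+xb)}$. Aubry duality \cite{AA} represents $Z$ by the shift, and convolution with $f$ by $\mathrm{diag}\,\hat f(k+nb)$. It gives $\T(A)=\int_0^1\hat A(k)_{00}\,dk$ and
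\begin{align}
(\hat H(k)u)_n=\tfrac12(u_{n+1}+u_{n-1})+V(k+nb)u_n .
\end{align}
We use three standard facts, valid for continuous $V$ and irrational $b$ \cite{DelS,DF}.
\begin{itemize}
\item[(F1)] The density of states has no atoms. Its support is the spectrum of every $\hat H(k)$, and is also the essential spectrum of each half-line restriction.
\item[(F2)] A non-zero real solution of $\hat H(k)u=E_Fu$ changes sign with density $1-\nu$.
\item[(F3)] If $E_F$ lies in the closure of a spectral gap, then $\nu\in\Z+b\Z$.
\end{itemize}

We now prove Result 4. Let $\mu$ be the spectral measure of $\hat H(0)$ at site $0$. That site is cyclic for the even subspace, on which $\hat H(0)$ is a finite-rank perturbation of a half-line restriction. By (F1), the support of $\mu$ is the whole spectrum.

We have $J_q=j_qU_q$, where $j_q$ is the convolution with real symbol $j_q(k)=[V(k+q/2\pi)-V(k)]/q$. As $q\to0$,
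\begin{align}
\tn{j_q}^2=q^{-2}\sum_rt(r)^2|e^{iqr}-1|^2\ge c\sum_{1\le r\le1/|q|}r^{2-2\alpha}\to\infty .
\end{align}
Away from $k=0$ the symbol stays bounded. So $j_q(k)^2dk/\tn{j_q}^2$ converges to a unit mass at $k=0$. For polynomials $f,g$, the convergence $\|U_qHU_q^\dagger-H\|\to0$ gives
\begin{align}
\int f(E)g(E')\,dm_q=\sum_n\int_0^1j_q(k)\,g(\hat H(k))_{0n}\,j_q(k+nb)\,f(\hat H(k))_{n0}\,dk+o(\tn{j_q}^2).
\end{align}
The sum is finite. For $n\ne0$, one of the two factors $j_q$ is bounded at each $k$, so that term is $O(\tn{j_q})$. The term $n=0$ gives the weak convergence
\begin{align}\label{weak}
m_q/\tn{j_q}^2\longrightarrow\mu\otimes\mu .
\end{align}

If $0<\nu<1$, the open set $O=\{E<E_F<E'\}$ has positive measure under $\mu\otimes\mu$. Take $q=2/N$, so that $|e^{iqr}-1|\le q\min(|r|,N)$. For large $N$,
\begin{align}
2\xi^2(N)\ge q^{-2}\tn{[U_q,P]}^2\ge q^{-2}S_q(O)\ge\frac{m_q(O)}{4\|H\|^2}\ge c\tn{j_q}^2 .
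\end{align}
If $\nu\notin\Z+b\Z$, then by (F3) the spectrum accumulates at $E_F$ from both sides. The set $O\cap\{E'-E<\omega\}$ then has positive measure as well, and Eq.~\eqref{weak} gives $\bar\sigma(\omega)=\infty$.

\section{Approximate eigenfunctions near the Fermi level}\label{newton}

Put $\Gamma(R)=\Lambda(R)\log(R+3)$. On an interval $\mathcal I$ of at most $CR$ sites, the phases $xb$ are separated by $c/\Lambda(R)$. Ordering them by their distance from $-u$ gives
\begin{align}\label{count}
\sum_{x\in\mathcal I}\frac1{d(u+xb)+y}\le C\Gamma(R)\qquad(u\in\mathbb R,\ y\ge c/\Lambda(R)).
\end{align}
We also use $|1-e^{2\pi iu}|\ge c\,[d(\mathrm{Re}\,u)+|\mathrm{Im}\,u|]$ for $|\mathrm{Im}\,u|\le2$.

\subsection{An identity}

We identify a sequence with its convolution operator, so that products of sequences are convolutions. The unit is $\delta_0$. Put $\tilde f(x)=f(-x)$ and $f^\pm(x)=e^{\pm2\pi ixb}f(x)$. Then $H_\theta=\frac12(Z+Z^{-1})+t$ and $Z^{\pm1}f=f^\pm Z^{\pm1}$ as operators.

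Given a summable $\phi$, an energy $E$ and a complex phase $\zeta$, set $\lambda=e^{2\pi i\zeta}$. Define the error and the Wronskian by
\begin{align}
e=\tfrac12(\lambda\phi^++\lambda^{-1}\phi^-)+(t-E)\phi,\qquad
w=\tfrac12(\lambda\phi\tilde\phi^--\lambda^{-1}\phi^-\tilde\phi),
\end{align}
where $\tilde\phi^\pm=(\tilde\phi)^\pm$. Thus $e$ is the vector $(H_\zeta-E)\phi$. Direct substitution gives
\begin{align}\label{wronsk}
w^+-w=\tilde\phi e-\phi\tilde e,\qquad w(0)=i\sum_x\sin2\pi(\zeta+xb)\,\phi(x)^2 .
\end{align}
For any $\theta$, real or complex, we have the operator identities
\begin{align*}
(H_\theta-E)\phi&=e+\tfrac12(\phi^+Z-\lambda^{-1}\phi^-)(1-\lambda Z^{-1}),\\
(H_\theta-E)\tilde\phi&=\tilde e+\tfrac12(\tilde\phi^+Z-\lambda\tilde\phi^-)(1-\lambda^{-1}Z^{-1}).
\end{align*}
Suppose that vectors $f,f_+,f_-$ satisfy
\begin{align}\label{hom}
(1-\lambda Z^{-1})f_+=\tilde\phi f,\qquad(1-\lambda^{-1}Z^{-1})f_-=\phi f .
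\end{align}
The terms $\phi^+\tilde\phi^+Zf$ then cancel on subtraction, leaving
\begin{align}\label{key}
(H_\theta-E)(\phi f_+-\tilde\phi f_-)=wf+ef_+-\tilde ef_- .
\end{align}
This is variation of constants for the dual chain, with the error retained.

\subsection{The state at the Fermi level}

Let $\psi$ obey Eq.~\eqref{loc}. We may take it real and normalized. Put $\phi=\psi$, $\zeta=\rho$ and $E=E_F$. Then $e=0$, so $w=w(0)\delta_0$. The sequence $u_n=\lambda^n\hat\psi(k+nb)$ solves $\hat H(k)u=E_Fu$, and $w(0)=i\,\mathrm{Im}(u_0\bar u_{-1})$.

The transfer matrix is real with determinant one, and it sends $\mathbf u(k)=(u_0,u_{-1})$ to $\lambda\mathbf u(k+b)$. The zero set of $\mathbf u$ is closed and invariant, hence empty. If $w(0)=0$, then $\bar{\mathbf u}=\chi\mathbf u$ for a continuous function $\chi$ with $|\chi|=1$ and $\chi(k+b)=\lambda^2\chi(k)$. This forces $2\rho\in\Z+b\Z$, contrary to Eq.~\eqref{dio}. Therefore $w(0)\ne0$, and $\hat\psi$ has no zeros. In particular
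\begin{align}\label{nondeg}
v\equiv-2\pi\sum_x\sin2\pi(\rho+xb)\,\psi(x)^2\ne0,\qquad\sum_x\psi(x)\ne0 .
\end{align}
Any other summable eigenvector $\psi'$ with the same $\rho$ and $E_F$ is proportional to $\psi$. Indeed, $\det(\mathbf u,\mathbf u')$ is multiplied by $\lambda^{-2}$ under $k\to k+b$, so it vanishes. The ratio of $\mathbf u'$ to $\mathbf u$ is then invariant, hence constant.

Since $w(0)\ne0$, the increments of $\arg u_n$ lie all in $(0,\pi)$ or all in $(-\pi,0)$. Their mean is $2\pi(\rho+jb+l)$, where $j$ is the winding number of $\hat\psi$ and $l$ is an integer. Applying (F2) to $\mathrm{Re}\,u_n$ gives
\begin{align}\label{filling}
1-\nu=2|\rho+jb+l|\in(0,1),\qquad\text{so that}\quad\nu\notin\Z+b\Z .
\end{align}

\subsection{The iteration}

Call $\phi$ $B$-regular if $\|\phi\|_1\le B$, $|w(0)|\ge1/B$ and $|\sum_x\phi(x)^2|\ge1/B$. Suppose that $\phi$ is $B$-regular and supported in $|x|\le R$, and that $\|e\|_\infty\le\eta$. Suppose also that $|\mathrm{Re}\,\zeta-\rho|\le\gamma/[4\Lambda(4R)]$ and $|\mathrm{Im}\,\zeta|\le1$. In the following step the constants depend only on $B,\beta,\gamma$.

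Let $e_<$ be the restriction of $e$ to $|x|\le2R$, and set
\begin{align}
\Delta E=\frac{\sum_x\phi(x)e(x)}{\sum_x\phi(x)^2},\qquad f=\frac{\Delta E\,\phi-e_<}{w(0)} .
\end{align}
Then $|\Delta E|+\|f\|_\infty\le C\eta$ and $(\tilde\phi f)(0)=0$. At $\theta=\zeta$, the divisors in Eq.~\eqref{hom} are $1-e^{-2\pi ixb}$ and $1-e^{-2\pi i(2\zeta+xb)}$. We can therefore solve for $f_\pm$, with $f_+(0)=0$ and supports in $|x|\le3R$. Equations~\eqref{dio}, \eqref{count} and \eqref{wronsk} give
\begin{align}\label{wsmall}
\|f_\pm\|_1\le C\Gamma(R)\eta,\qquad\|w-w(0)\delta_0\|_1\le C\Gamma(R)\eta .
\end{align}
Put $\Delta\phi=\phi f_+-\tilde\phi f_-$, which is supported in $|x|\le4R$. By Eq.~\eqref{key}, the error of the pair $(\phi+\Delta\phi,E+\Delta E)$ is
\begin{align}
e_{\rm new}=(e-e_<)+(w-w(0)\delta_0)f+ef_+-\tilde ef_--\Delta E\,\Delta\phi .
\end{align}
For $|x|>2R$ only the hopping contributes to $e(x)$, so $|e(x)|\le B\epsilon(|x|-R)^{-\alpha}$. Hence
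\begin{align}\label{step}
\|e_{\rm new}\|_\infty\le B\epsilon R^{-\alpha}+C\Gamma(R)\eta^2,\qquad\|\Delta\phi\|_1\le C\Gamma(R)\eta .
\end{align}
The step preserves analyticity in $\zeta$. It also preserves reality for real $\zeta$. Indeed, $f$ is then imaginary, and in $(1-e^{-2\pi iu})^{-1}=\frac12-\frac i2\cot\pi u$ the terms $\frac12$ cancel from $\Delta\phi$.

We iterate with $R_n=4^nR_0$, starting from a $(B/2)$-regular $\phi_0$ with error at most $\eta_0$. Let $\eta_{n+1}=B\epsilon R_n^{-\alpha}+C\Gamma(R_n)\eta_n^2$, and assume that
\begin{align}\label{small}
\kappa_0=\Gamma(R_0)\eta_0+\epsilon\sum_{n\ge0}\Gamma(R_n)R_n^{-\alpha}
\end{align}
is small in terms of $\alpha,\beta,\gamma,B$. The sum converges because $\alpha>1$. Since $\Gamma(4R)\le C\Gamma(R)$,
\[
\Gamma(R_{n+1})\eta_{n+1}\le C\epsilon\Gamma(R_n)R_n^{-\alpha}+C[\Gamma(R_n)\eta_n]^2 .
\]
Induction gives $\sum_n\Gamma(R_n)\eta_n\le C\kappa_0$. So $\|\phi_n-\phi_0\|_1\le C\kappa_0$, and every $\phi_n$ is $B$-regular. Moreover $\eta_{n+1}\le B\epsilon R_n^{-\alpha}+\frac124^{-\alpha}\eta_n$, so $R_n^\alpha\eta_n$ is bounded. Letting the constants now depend on $\epsilon$ and the initial data, we obtain
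\begin{align}\label{iter}
|e_n(x)|\le\frac{C}{(R_n+|x|)^\alpha},\qquad\|\phi_{n+1}-\phi_n\|_1\le\frac{C\Gamma(R_n)}{R_n^\alpha},\qquad|E_{n+1}-E_n|\le\frac C{R_n^\alpha}.
\end{align}
The limit $(\phi_\infty,E_\infty)$ is an exact eigenpair, and $\phi_\infty$ obeys Eq.~\eqref{psitail}.

\subsection{Two starting points}

\emph{Strong potential.} Take $\zeta=\rho$, $R_0=1$, $\phi_0=\delta_0$ and $E_0=\cos2\pi\rho$. Then $\eta_0=\epsilon$, and $|w(0)|=|\sin2\pi\rho|\ge c$ by Eq.~\eqref{dio}. Thus $\kappa_0\le C\epsilon$, and for large $W$ the limit satisfies Eq.~\eqref{loc}. Since $\|\phi_\infty-\delta_0\|_1<1$, its winding number is zero. Equation~\eqref{filling} then gives $\nu=1-2\rho$. This proves Result 3.

\emph{Any potential.} Assume Eq.~\eqref{loc}. Let $\chi(x)$ equal $1$ for $|x|\le R_0/2$, vanish for $|x|\ge R_0$, and be linear in between. Take $\phi_0(x)=\chi(x)\psi(x)$ and $E_0=E_F$. At $\zeta=\rho$ the error is
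\[
e_0(x)=\sum_{x'}t(x-x')[\chi(x')-\chi(x)]\psi(x').
\]
The terms with $|x'|\le R_0/4$ require $|x-x'|\ge R_0/4$ and contribute $O(R_0^{-\alpha})$. The others contribute $O(R_0^{-1-\delta})$, since $|rt(r)|\le\epsilon$. Allowing $|\zeta-\rho|<R_0^{-2}$ adds $O(R_0^{-2})$. Hence $\kappa_0\to0$ as $R_0\to\infty$, while Eq.~\eqref{nondeg} lets us keep $B$ fixed.

Fix $R_0$ large. Then $\phi_n(\zeta)$ and $E_n(\zeta)$ are analytic and obey Eq.~\eqref{iter} on
\[
\Omega_n=\{\zeta:\ |\zeta-\rho|<R_0^{-2},\ |\mathrm{Re}\,\zeta-\rho|<\gamma/[4\Lambda(R_n)]\}.
\]
The eigenvector $\phi_\infty(\rho)$ is close to $\psi$, so it has eigenvalue $E_F$ and is a multiple of $\psi$. We rescale all $\phi_n$ by one constant to make it equal to $\psi$.

Let $\Omega_n'$ be defined like $\Omega_n$ with both bounds halved. On $\Omega_n'$, Cauchy's estimate gives $|E_{j+1}'-E_j'|\le C\Lambda(R_j)R_j^{-\alpha}$ for $j<n$, which is summable. Consequently
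\begin{align}\label{limit}
\|\phi_n(\zeta)-\psi\|_1\to0,\qquad E_n'(\zeta)\to v\qquad(n\to\infty,\ \zeta\to\rho,\ \zeta\in\Omega_n').
\end{align}
To identify the second limit with the $v$ of Eq.~\eqref{nondeg}, pair the eigenvalue equation at $\zeta=\rho+iy$ with $\psi$, divide by $iy$, and let $y\to0$. In particular
\begin{align}
z(y)=E_\infty(\rho+iy)=E_F+ivy+o(y)
\end{align}
is a $C^1$ curve that crosses the real axis transversally at $E_F$.

\section{The Green's function and the localization length}\label{green}

Let $y\ne0$ be small, $z=z(y)$, $\theta$ real and $G=(H_\theta-z)^{-1}$. Let $R=R_n$ be the first scale with $R\ge1/|y|$. We apply Eq.~\eqref{key} with $\zeta=\rho+iy$, $\phi=\phi_n(\zeta)$ and $E=z$. Put
\[
\tau(r)=(R+|r|)^{-\alpha},\qquad\kappa=\Gamma(R)R^{-\alpha}.
\]
Then $|e|\le C\tau$ by Eq.~\eqref{iter}, and $\kappa\to0$ as $y\to0$.

The sequence $w$ is supported in $|x|\le2R$. By Eq.~\eqref{wsmall}, the Neumann series for $w^{-1}$ converges in the submultiplicative norm $\sum_x(1+|x|/R)^\alpha|f(x)|$, uniformly in $y$. Define
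\begin{align}
\Phi=(\phi,\,-\tilde\phi),\qquad\Phi'=w^{-1}\begin{pmatrix}\tilde\phi\\ \phi\end{pmatrix},\qquad\mathsf e=(e,\,-\tilde e),\qquad g=\begin{pmatrix}g_+&0\\0&g_-\end{pmatrix},
\end{align}
where $g_\pm=(1-\lambda^{\pm1}Z^{-1})^{-1}$. Equation~\eqref{key} reads $(H-z)\Phi g\Phi'=1+\mathsf eg\Phi'$. The matrix $M=\Phi'\mathsf e$ obeys $|M(r)|\le C\tau(r)$, because $\tau(r-x)\le(1+|x|/R)^\alpha\tau(r)$. Also
\[
|g_\pm(x)|\le Ch_\pm(x),\qquad h_\pm(x)=[d(\theta+xb\mp\rho)+|y|]^{-1}.
\]
Let $h=h_++h_-$. Applying Eq.~\eqref{count} to blocks of length $R$ gives
\begin{align}\label{conv}
\sum_{x''}\tau(x-x'')h(x'')\le C\kappa,\qquad\sum_{x''}\tau(x-x'')h(x'')\tau(x''-x')\le C\kappa\,\tau(x-x').
\end{align}
The second bound follows from the first, since one of the two steps has length at least $|x-x'|/2$. So $\mathcal M=\sum_{j\ge0}M(-gM)^j$ converges, with $|\mathcal M(x,x')|\le C\tau(x-x')$. We obtain the exact formula
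\begin{align}\label{G}
G=\Phi\,\mathcal G\,\Phi',\qquad\mathcal G=g-g\mathcal Mg .
\end{align}
To check it, note that $\mathcal G=g-gM\mathcal G$. Hence $(H-z)\Phi\mathcal G\Phi'=(1+\mathsf eg\Phi')(1-\mathsf e\mathcal G\Phi')=1$. The Schur test with weight $\sqrt h$ and Eq.~\eqref{conv} also give
\begin{align}\label{schur}
\big\||g|^{-1/2}\mathcal G|g|^{-1/2}\big\|\le C .
\end{align}

We now average over $\theta$. We have $\E\,h(0)^2\le C/|y|$. Put
\[
h_*(r)=\sum_{u\in\{0,\pm2\rho\}}[d(u+rb)+|y|]^{-1}.
\]
By the triangle inequality, in each of the four products $h_\pm(0)h_\pm(r)$ and $h_\pm(0)h_\mp(r)$ one factor is at most $2h_*(r)$. Thus $\E\,h(0)^2h(r)^2\le Ch_*(r)^2/|y|$. Minkowski's inequality in Eq.~\eqref{G} yields
\begin{align}\label{Gav}
\big(\E|G(r,0)|^2\big)^{1/2}\le C|y|^{-1/2}\,\big(|\Phi|*(\delta_0+\tau h_*)*|\Phi'|\big)(r),
\end{align}
where $*$ is convolution and $\tau h_*$ is the pointwise product. All three factors have bounded $\ell^1$ norm.

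Fix $0<a\le1$ with $a<\alpha-\frac12$. Write $[f]_a^2=\sum_r|r|^{2a}|f(r)|^2$ for sequences, and $[A]_a^2=\sum_r|r|^{2a}\E|A(r,0)|^2$ for operators. Subadditivity of $|r|^a$ gives $[f*f']_a\le[f]_a\|f'\|_1+\|f\|_1[f']_a$. Applying this to the Neumann series for $w^{-1}$, and using Eqs.~\eqref{iter} and \eqref{count}, we find
\begin{align*}
&[\Phi]_a+[\Phi']_a\le C[\phi]_a\le C+C\sum_{j<n}R_j^{a-\alpha}\Gamma(R_j),\\
&[\tau h_*]_a^2\le CR\,\Gamma(R)\sum_{j\ge1}(jR)^{2a-2\alpha}.
\end{align*}
The last sum converges because $a<\alpha-\frac12$. With $u_+=\max(u,0)$, Eq.~\eqref{Gav} gives
\begin{align}\label{Gmom}
\tn G\le C|y|^{-1/2},\qquad[G]_a\le|y|^{-1/2-(1+a-\alpha)_+-o(1)} .
\end{align}
Both bounds are integrable at $y=0$.

Close a short piece of the curve $z(y)$ around the spectrum below $E_F$, using an arc at positive distance from the spectrum. By Eq.~\eqref{Gmom} and (F1), the formula $P=-\frac1{2\pi i}\oint G\,dz$ holds in $\tn{\cdot}$. On the arc we use $\tn{[U_q,G]}\le\|G\|^2\tn{[U_q,H]}$. For $a<1$, $[A]_a^2$ is a constant multiple of $\int_0^\infty q^{-1-2a}\tn{[U_q,A]}^2dq$. For $a=1$ it equals $\sup_qq^{-2}\tn{[U_q,A]}^2$. So on the arc $[G]_a\le\|G\|^2[t]_a\le C$. Integrating over the contour gives $[P]_a<\infty$, which is Eq.~\eqref{moment}.

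Finally, $\xi^2(N)\le\frac12N^{2-2a}[P]_a^2$. For $\alpha>3/2$ we take $a=1$, and $\xi^2(N)$ is bounded. For $\alpha\le3/2$ we let $a$ approach $\alpha-\frac12$, and obtain $\xi^2(N)\le N^{3-2\alpha+o(1)}$. Together with Result 4 and Eq.~\eqref{filling}, this proves Result 2(b).

\section{The low-frequency conductivity}\label{cond}

It remains to prove Eq.~\eqref{main}. Let $\alpha>3/2$ and $y\to0^+$, with $z$ and $G$ as in Appendix~\ref{green}.

\subsection{States on the resonant sites}

Let $K\ge1$ be a constant, to be fixed below. Put
\[
\mathcal S_\pm=\{x:\ d(\theta+xb\mp\rho)\le Ky\},\qquad\mathcal S=\mathcal S_+\cup\mathcal S_- .
\]
The two sets are disjoint for small $y$. Let $L=R_l$ be the last scale with $\Lambda(4L)\le\gamma/(8Ky)$. Then $L\ge cy^{-1}|\log y|^{-\beta}$. By Eq.~\eqref{dio}, distinct sites of $\mathcal S$ are more than $4L$ apart.

For $x\in\mathcal S_\pm$ write $\theta+xb=\pm\zeta_x$ modulo $1$, with $|\zeta_x-\rho|\le Ky$. Then $\zeta_x\in\Omega_l'$. Let $\psi_x$ be the normalized translate to $x$ of $\phi_l(\zeta_x)$ if $x\in\mathcal S_+$, and of $\tilde\phi_l(\zeta_x)$ if $x\in\mathcal S_-$. These vectors are real and have disjoint supports. By Eqs.~\eqref{iter} and \eqref{limit}, their energies are
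\begin{align}\label{Ex}
E_x=E_l(\zeta_x)=E_F+v(\zeta_x-\rho)+o(y).
\end{align}
Let $\Psi$ be the covariant partial isometry with columns $\psi_x$ for $x\in\mathcal S$ and zero columns elsewhere. Put $\Pi=\Psi\Psi^\dagger$, $D=\mathrm{diag}\,E_x$ and $\mathcal E=H\Psi-\Psi D$. By Eq.~\eqref{iter}, the absolute column sums of $\mathcal E$ are $O(L^{1-\alpha})$. Since $\mathcal S$ is sparse, the row sums are $O(L^{-\alpha})$. Hence
\begin{align}\label{err}
\|\mathcal E\|\le CL^{1/2-\alpha}\le y^{\alpha-1/2-o(1)}=o(y).
\end{align}

We will need one comparison estimate. Since $GJ_qG=[G,U_q]/q$, we have $\tn{GJ_qG}\le[G]_1$. Suppose that covariant operators $A,Y$ obey $\|(H-z)A\|\le Cy$ and $\|(H-z)Y\|\le C\|\mathcal E\|$. Inserting $G(H-z)$ on both sides of $J_q$, and using Eqs.~\eqref{Gmom} and \eqref{err}, gives
\begin{align}\label{compare}
\tn{A^\dagger J_qY}+\tn{Y^\dagger J_qA}\le Cy\|\mathcal E\|[G]_1\le y^{\alpha-(2-\alpha)_+-o(1)}\le y^{\alpha-1/2+c},
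\end{align}
uniformly in $q$. The last step uses $\alpha>3/2$.

\subsection{Upper bound}

We first show that the $\psi_x$ account for all states near $E_F$. Let $Q=\mathrm{diag}(1_{\mathcal S_+},1_{\mathcal S_-})$. Equation~\eqref{schur} gives $\|\mathcal G\|\le C/y$ and $\|(1-Q)\mathcal G\|\le CK^{-1/2}/y$, with $C$ independent of $K$.

Next, $\|(1-\Pi)\Phi Q\|\to0$. To see this, use Eq.~\eqref{limit} to replace $\phi$ by the restriction of $\psi$ to $|x|\le L$. This changes $\Phi$ by $o(1)$ in operator norm. The remaining columns differ from $\pm\psi_x$ by vectors of norm $o(1)$ with disjoint supports. Equation~\eqref{G} now gives
\begin{align}\label{complete}
\|(1-\Pi)G\|\le[CK^{-1/2}+o(1)]/y .
\end{align}

Let $I_y=[E_F-y,E_F+y]$ and $Y=(1-\Pi)P_{I_y}$. Then
\[
(H-z)Y=Y(H-z)P_{I_y}-[H,\Pi]P_{I_y},\qquad Y=(1-\Pi)G\,(H-z)Y .
\]
Here $\|(H-z)P_{I_y}\|\le Cy$ and $[H,\Pi]=\mathcal E\Psi^\dagger-\Psi\mathcal E^\dagger$. By Eq.~\eqref{complete},
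\[
\|(H-z)Y\|\le[CK^{-1/2}+o(1)]\,\|(H-z)Y\|+2\|\mathcal E\| .
\]
Fix $K$ so that the bracket is below $1/2$. Then $\|(H-z)Y\|\le4\|\mathcal E\|$. Writing $P_{I_y}=\Pi P_{I_y}+Y$ and applying Eq.~\eqref{compare}, we get
\begin{align}
\tn{P_{I_y}J_qP_{I_y}}\le\tn{\Psi^\dagger J_q\Psi}+Cy^{\alpha-1/2+c}.
\end{align}

The kernel $J_q(x,x')=t(x-x')(e^{iqx}-e^{iqx'})/q$ is antisymmetric, so $\langle\psi_x,J_q\psi_x\rangle=0$. For $x\ne x'$, the supports of $\psi_x$ and $\psi_{x'}$ are at least $|x-x'|/2$ apart, so $|\langle\psi_x,J_q\psi_{x'}\rangle|\le C|x-x'|^{1-\alpha}$. The set $\mathcal S$ has density $4Ky$. Therefore $\tn{\Psi^\dagger J_q\Psi}^2\le Cy\sum_{j\ge1}(jL)^{2-2\alpha}$, and
\begin{align}
m_q(I_y\times I_y)\le Cy^{2\alpha-1}|\log y|^{2\beta(\alpha-1)},
\end{align}
uniformly in $q$. Split the integral in Eq.~\eqref{sigma} into the ranges $y_j/2<E'-E\le y_j$, with $y_j=2^{-j}\omega$. The $j$th range lies in $I_{y_j}\times I_{y_j}$. Hence
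\[
\bar\sigma(\omega)\le\frac C\omega\sum_{j\ge0}y_j^{2\alpha-2}|\log y_j|^{2\beta(\alpha-1)},
\]
which gives the upper bound in Eq.~\eqref{main}.

\subsection{Lower bound}

Let $\Psi_\pm$ retain those columns $x\in\mathcal S_+$ for which $\pm v(\zeta_x-\rho)$ lies in $[|v|y/2,|v|y]$. Each of these two windows of phases has length $y/2$. Let $I_\pm$ be the open interval of radius $|v|y$ around $E_\pm=E_F\pm|v|y$, and put $Y_\pm=(1-P_{I_\pm})\Psi_\pm$.

We use the argument of Davis and Kahan \cite{DK}. By Eq.~\eqref{Ex}, the retained energies obey $|E_x-E_\pm|\le\frac23|v|y$. Applying $1-P_{I_\pm}$ to $H\Psi=\Psi D+\mathcal E$ gives
\[
|v|y\,\|Y_\pm\|\le\|(H-E_\pm)Y_\pm\|\le\tfrac23|v|y\,\|Y_\pm\|+\|\mathcal E\| .
\]
So $\|(H-z)Y_\pm\|\le C\|\mathcal E\|$, and Eq.~\eqref{compare} yields
\begin{align}\label{low}
\tn{P_{I_+}J_qP_{I_-}}\ge\tn{\Psi_+^\dagger J_q\Psi_-}-Cy^{\alpha-1/2+c}.
\end{align}
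For distinct $x,x'\in\mathcal S_+$,
\begin{align}\label{element}
\lim_{q\to0}\langle\psi_x,J_q\psi_{x'}\rangle=i(x-x')\,t(x-x')\Big[\Big(\sum_n\psi(n)\Big)^2+o(1)\Big],
\end{align}
uniformly as $y\to0$. Indeed, let $r$ be the difference of two sites in the two supports. The ratio of $rt(r)$ to its value at $r=x-x'$ is at most $2^{\alpha-1}$, and it tends to $1$ for fixed offsets from the centres. Equation~\eqref{limit} and dominated convergence then give Eq.~\eqref{element}. The bracket is bounded away from zero by Eq.~\eqref{nondeg}.

Finally, each site in one window has a nearby partner in the other. Let $N_*$ be the first continued-fraction denominator of $b$ with $N_*\ge6/y$. The preceding denominator $N'$ satisfies $d(N'b)<1/N_*$, so $N_*\le\Lambda(6/y)/\gamma$. The phases of $N_*$ consecutive sites lie within $1/N_*$ of the points of a grid of spacing $1/N_*$, one phase per point. They therefore meet every arc of length $y/2$. Keeping one partner for each column of $\Psi_-$, and using Fatou's lemma, we find
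\[
\liminf_{q\to0}\tn{\Psi_+^\dagger J_q\Psi_-}^2\ge cyN_*^{2-2\alpha}\ge cy^{2\alpha-1}|\log y|^{-2\beta(\alpha-1)} .
\]
By Eq.~\eqref{low}, the same lower bound holds for $\liminf_{q\to0}m_q(I_-\times I_+)$. With $\omega=4|v|y$, the rectangle $I_-\times I_+$ lies in the domain of integration of Eq.~\eqref{sigma}. Hence $\bar\sigma(\omega)\ge\pi\omega^{-2}\liminf_{q\to0}m_q(I_-\times I_+)$. This is the lower bound in Eq.~\eqref{main}, and completes the proof of Result 2.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{BES} J. Bellissard, A. van Elst and H. Schulz-Baldes, J. Math. Phys. \textbf{35}, 5373 (1994).
\bibitem{AG} M. Aizenman and G. M. Graf, J. Phys. A \textbf{31}, 6783 (1998).
\bibitem{Deng18} X. Deng, V. E. Kravtsov, G. V. Shlyapnikov and L. Santos, Phys. Rev. Lett. \textbf{120}, 110602 (2018).
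\bibitem{Monthus} C. Monthus, arXiv:1706.04099.
\bibitem{Deng19} X. Deng, S. Ray, S. Sinha, G. V. Shlyapnikov and L. Santos, Phys. Rev. Lett. \textbf{123}, 025301 (2019).
\bibitem{Roy} N. Roy and A. Sharma, Phys. Rev. B \textbf{103}, 075124 (2021).
\bibitem{SMP} M. Saha, S. K. Maiti and A. Purkayastha, \emph{Anomalous transport through algebraically localized states in one-dimension}, arXiv:1907.08536.
\bibitem{Prange} R. E. Prange, D. R. Grempel and S. Fishman, Phys. Rev. B \textbf{29}, 6500 (1984).
\bibitem{Liquito} R. Liquito, M. Gon\c{c}alves, B. Amorim and E. V. Castro, arXiv:2605.21423.
\bibitem{Gopal} S. Gopalakrishnan, Phys. Rev. B \textbf{96}, 054202 (2017).
\bibitem{ShiWen} Y. Shi and L. Wen, arXiv:2408.01913.
\bibitem{Cai} A. Cai, H. Lv, Y. Shan and X. Wang, arXiv:2609.26012.
\bibitem{Cao} H. Cao, Y. Shi and P. Wang, arXiv:2611.17799.
\bibitem{DS} E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. \textbf{9}, 279 (1975).
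\bibitem{KLM} A. Klein, O. Lenoble and P. M\"uller, Ann. of Math. \textbf{166}, 549 (2007).
\bibitem{RS} R. Resta and S. Sorella, Phys. Rev. Lett. \textbf{82}, 370 (1999).
\bibitem{SWM} I. Souza, T. Wilkens and R. M. Martin, Phys. Rev. B \textbf{62}, 1666 (2000).
\bibitem{DelS} F. Delyon and B. Souillard, Commun. Math. Phys. \textbf{89}, 415 (1983).
\bibitem{DF} D. Damanik and J. Fillman, \emph{One-Dimensional Ergodic Schr\"odinger Operators}, Vols. I and II (American Mathematical Society, 2022 and 2024).
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. \textbf{7}, 1 (1970).
\end{thebibliography}

\end{document}
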